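\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sS}{\mathscr S}
\newcommand{\sP}{\mathscr P}
\newcommand{\sW}{\mathscr W}
\newcommand{\term}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title[Injective symbolic dynamics for one dimensional maps]{Injective symbolic dynamics for one dimensional maps with nonuniform expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
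We consider interval maps that are $C^1$ away from a closed singular set. For each $\chi\geq0$ we construct an injective coding of the natural extension by a countable topological Markov shift. It codes exactly the invariant measures whose unstable intervals are contracted backwards at a rate greater than $\chi$. The coding is H\"older continuous if $\chi>0$, and has any prescribed subexponential modulus of continuity if $\chi=0$. Apart from periodic orbits attached to homtervals, its irreducible components are the homoclinic classes. The measures coded include those of Lima's theorem, and also non-adapted measures of positive entropy. Finally, we show that injectivity and local compactness cannot in general be obtained together, which answers a question of Buzzi.
\end{abstract}

\maketitle

\section{Introduction}

The orbits of $x\mapsto4x(1-x)$ are described by sequences of two symbols, and the description is ambiguous only for orbits that meet the critical point. For most quadratic or Lorenz maps no finite Markov partition is available, and one looks for a countable one. Lima \cite{Lim} considered piecewise $C^{1+\beta}$ interval maps with polynomial control of the derivative near the singularities, his conditions (A1)--(A3). For each $\chi>0$ he built a H\"older continuous map from a countable topological Markov shift to the natural extension, which is finite-to-one on the recurrent set and codes all adapted measures with Lyapunov exponent greater than $\chi$.

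That theorem has since been strengthened in three ways. The shift can be made locally compact \cite{ALP}, it can moreover be made irreducible over a given homoclinic class \cite{LOP}, and the coding can be made injective \cite{Buz20}. The third improvement loses the first two. All three require a H\"older derivative, adapted measures and a positive threshold $\chi$.

\medskip
Here we obtain injectivity and irreducibility together, allow $\chi=0$, and identify exactly which measures are coded. Neither a H\"older derivative nor adaptedness is needed.

Let $M$ be a compact interval of length at most one. Topological notions are relative to $M$, and ``measure'' means invariant Borel probability measure. Let $f:M\to M$ be a Borel map and $\sS\subset M$ a nonempty closed set, called the {\em singular set}.

\term{Regularity of $f$} We assume throughout that:
\begin{enumerate}
\item[(H1)] On $M\backslash\sS$ the map $f$ is $C^1$ and $df\neq0$.
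\item[(H2)] Each endpoint of $M$ outside $\sS$ is mapped into $\sS$ or to an endpoint of $M$.
\end{enumerate}
One can always arrange (H2) by adding the endpoints to $\sS$.

\term{Branches} Let $\sP$ be the countable set of components of $M\backslash\sS$, called {\em branches}, and let $P(x)$ be the branch containing $x$. For a word $w=w_0\cdots w_{n-1}$ of length $|w|=n$ in the alphabet $\sP$, put
$$
C(w):=\{x:f^k(x)\in w_k\text{ for }0\leq k<n\},\qquad D(w):=f^n(C(w)).
$$
Then $C(w)$ is a possibly empty interval, open in $M$, and $f^n:C(w)\to D(w)$ is a diffeomorphism. Its inverse is denoted by $g_w$. For the empty word, $g_w$ is the identity of $M$.

Let $\wh f:\wh M\to\wh M$ be the natural extension of $f$, let $\vt:\wh M\to M$ be the zeroth coordinate, and let $\wh\mu$ be the lift of a measure $\mu$, see Section \ref{ss-ext}. If $\wh x=(x_n)_{n\in\Z}\in\wh M$ avoids $\sS$, its {\em itinerary} is the sequence $a_n=P(x_n)$. We write $a_{[m,n)}=a_m\cdots a_{n-1}$.

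\term{$\chi$--regular measure} Let $\chi\geq0$. A point $\wh x$ with itinerary $a$ is {\em $\chi$--regular} if there are a neighborhood $U$ of $x_0$ and constants $A>0$, $\chi'>\chi$ such that
$$
U\subset D(a_{[-n,0)})\quad\text{and}\quad\sup_U|dg_{a_{[-n,0)}}|\leq Ae^{-\chi'n}\quad\text{for all }n\geq0.
$$
A measure $\mu$ is {\em $\chi$--regular} if $\wh\mu$--a.e. point is.

\term{Homoclinic relation} For ergodic measures, write $\mu\preceq\mu'$ if for every open set $U$ with $\mu(U)>0$ there is a word $w$ such that the interior of $f^{|w|}(U\cap C(w))$ has positive $\mu'$--measure. We call $\mu,\mu'$ {\em homoclinically related} if $\mu\preceq\mu'$ and $\mu'\preceq\mu$. This is modelled on \cite{BCS,LOP}.

\term{Exceptional orbit} If the forward orbit of $x$ avoids $\sS$, let $I(x)$ be the interval of points with the same forward itinerary as $x$. A periodic orbit avoiding $\sS$, and the measure it carries, are {\em exceptional} if $I(x)\neq\{x\}$ for its points $x$. There are no such orbits when $\bigcup_{n\geq0}f^{-n}(\sS)$ is dense.

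\begin{theorem}\label{T-main}
Let $\chi\geq0$, and let $\vf(n)\geq0$ be any sequence with $\vf(n)=o(n)$. There are a countable topological Markov shift $(\Sigma,\sigma)$ and a uniformly continuous map $\pi:\Sigma\to\wh M$ such that:
\begin{enumerate}[{\rm(1)}]
\item $\pi\circ\sigma=\wh f\circ\pi$.
\item $\pi$ is injective on all of $\Sigma$.
\item A measure $\mu$ satisfies $\wh\mu(\pi[\Sigma])=1$ if and only if it is $\chi$--regular.
\item If $v_k=w_k$ for $0\leq k\leq n$, then $|\vt\pi(\un v)-\vt\pi(\un w)|\leq e^{-\chi n-\vf(n)}$. In particular, $\pi$ is H\"older continuous when $\chi>0$.
\item Two non-exceptional ergodic $\chi$--regular measures lift to the same irreducible component of $\Sigma$ if and only if they are homoclinically related.
\end{enumerate}
\end{theorem}

Thus $\pi$ induces an entropy preserving bijection between the measures of $\Sigma$ and the $\chi$--regular measures of $f$. To recognize the latter we use three notions, of which the first two come from \cite{Lim}.

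\term{Adapted, $\chi$--expanding and tame measures} A measure $\mu$ with $\mu(\sS)=0$ is:
\begin{enumerate}[$\circ$]
\item {\em adapted} if $\log d(x,\sS)\in L^1(\mu)$;
\item {\em $\chi$--expanding} if $\lim\frac1n\log|df^n_x|\in(\chi,+\infty]$ almost everywhere;
\item {\em tame} if there is a Borel function $r$, with values in $(0,1]$ a.e. and $\log r\in L^1(\mu)$, such that for $\mu$--a.e. $x$ we have $|df_y|\geq r(x)$ whenever $y\in P(x)$ and $|y-x|\leq r(x)$.
\end{enumerate}
Tameness only concerns the places where the derivative is small. It is automatic if $\inf|df|>0$.

\begin{theorem}\label{T-crit}
A tame $\chi$--expanding measure $\mu$ is $\chi$--regular in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $\mu$ is adapted.
\item $\mu$ is ergodic, $h_\mu(f)>0$ and $H_\mu(\sP)<\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C-crit}
The measure $\mu$ is $\chi$--regular in each of the following cases:
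\begin{enumerate}[{\rm(1)}]
\item $f$ satisfies {\rm(A1)--(A2)} of \cite{Lim}, and $\mu$ is adapted and $\chi$--expanding.
\item $f$ is $C^{1+\beta}$ on $M$, $\sS$ is its critical set (possibly infinite, possibly with flat points), and $\mu$ is ergodic and $\chi$--expanding.
\item $\sS$ is finite, $\min\{|df|,1\}$ is H\"older continuous on each branch, $\mu$ is ergodic with $h_\mu(f)>0$, and $\int\log|df|\,d\mu$ exists in $(\chi,+\infty]$.
\end{enumerate}
\end{corollary}

By part (1), Theorem \ref{T-main} contains the main theorem of \cite{Lim}. Part (3) covers non-adapted measures, for instance the measures of expanding Lorenz maps with positive entropy and infinite exponent found in \cite{PP}. Even a measure of maximal entropy can fail to be adapted \cite{Dob,Krz}. Positive entropy cannot be dropped from part (3), see Remark \ref{R-sturm}.

The shift in Theorem \ref{T-main} need not be locally compact. The next result shows that this is unavoidable, and that local compactness is recovered if injectivity is only required on the recurrent set.

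\begin{theorem}\label{T-lc}
\begin{enumerate}[{\rm(1)}]
\item For $\chi,\vf$ as in Theorem \ref{T-main}, there are a locally compact topological Markov shift $\Sigma'$ and a map $\pi':\Sigma'\to\wh M$ that satisfies parts {\rm(1)} and {\rm(4)} of that theorem and is injective on $(\Sigma')^\#$. Every $\chi$--regular measure with
\begin{equation}\label{e-sum}
\sum_{P\in\sP}\mu(P)\log\frac1{|P|}<\infty
\end{equation}
lifts to $\Sigma'$, and part {\rm(5)} holds for these measures.
\item Let $f(x)=4x(1-x)$ on $[0,1]$, $\sS=\{\frac12\}$ and $0\leq\chi<\log2$. No locally compact topological Markov shift admits a continuous injective map $\pi$ to $\wh M$ such that $\pi\circ\sigma=\wh f\circ\pi$ and the image of $\pi$ carries $\wh\mu$ for every adapted $\chi$--expanding $\mu$.
\end{enumerate}
\end{theorem}

Here $|P|$ is the length of $P$. Condition \eqref{e-sum} holds when $\sS$ is finite. It also holds when $\mu$ is adapted, because $|P(x)|\geq d(x,\sS)$.

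\subsection{Applications}

Since nothing is lost in the threshold $\chi$, periodic points are counted exactly.

\begin{theorem}
Let $\Sigma$ be given by Theorem \ref{T-main}. For every $n\geq1$, the number of fixed points of $\sigma^n$ equals the number of $x=f^n(x)$ whose orbit avoids $\sS$ and satisfies $|df_x^n|>e^{\chi n}$.
\end{theorem}

\begin{proof}
The measure on a periodic orbit avoiding $\sS$ is tame and adapted. By Theorem \ref{T-crit} and the definition of regularity, it is $\chi$--regular if and only if $|df_x^n|>e^{\chi n}$. Now apply parts (1)--(3) of Theorem \ref{T-main}.
\end{proof}

By Theorem \ref{T-main}(5), the homoclinic relation is an equivalence relation on the non-exceptional ergodic $0$--regular measures. The next statement is close to uniqueness results in \cite{LOP,PV}, but it only assumes (H1)--(H2).

\begin{theorem}
Let $\mathscr H$ be one of these equivalence classes, and let $\psi:M\to\R$ be H\"older continuous. If $\sup_{\mu\in\mathscr H}\{h_\mu(f)+\int\psi\,d\mu\}$ is finite, then it is attained at most once.
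\end{theorem}

\begin{proof}
Apply Theorem \ref{T-main} with $\chi=0$ and $\vf(n)=\sqrt n$. In the construction the exceptional orbits form components of their own, so $\mathscr H$ is identified with the ergodic measures of one irreducible component. By part (4), the bounded function $\psi\circ\vt\circ\pi$ depends only on the nonnegative coordinates and has summable variations. By \cite[Thm. 1.1]{BS03}, such a potential on an irreducible countable Markov shift has at most one equilibrium measure if its pressure is finite.
\end{proof}

\subsection{Related literature}\hfill

\term{Finite-to-one codings} The papers \cite{Lim,ALP,LOP} use the method of Sarig \cite{Sar}, and irreducible codings of homoclinic classes originate in \cite{BCS}. These codings may capture more than the $\chi$--hyperbolic measures: the bound in \cite[Thm. 3.1]{LOP} for measures coming from the shift is $\chi/3$. On the other hand, the results of \cite{ALP,LOP} hold in every dimension, and \cite{LOP} makes no exception for periodic orbits. We code exceptional orbits by isolated cycles, whatever their homoclinic class.

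\term{Injective codings} Buzzi \cite{Buz20} turns finite-to-one codings with the Bowen property into injective ones. By \cite[Thm. 3.1]{LOP}, this applies to the maps of \cite{Lim}. For surface diffeomorphisms, he asks whether a transitive $C^\infty$ system has a transitive injective coding (Question 2), and whether all hyperbolic measures have a single continuous injective coding (Question 3). He also shows that the latter cannot be H\"older continuous in general. Theorem \ref{T-main} gives interval versions of both statements, with a homoclinic class in place of a transitive system. It says nothing about surfaces. His Question 4 asks whether his abstract theorem can produce a locally compact shift. We answer it in the negative in Remark \ref{R-buzzi}.

\term{Codings without a threshold} Ben Ovadia \cite{BO}, and Xun, Zhang and Zhu \cite{XZZ} for non-invertible maps, code a set of summable orbits in a finite-to-one way. Whether this set carries all hyperbolic measures is left open in \cite{BO}.

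\term{Hofbauer towers and inducing} The Markov diagrams of Hofbauer \cite{Hof} and Buzzi \cite{Buz97} need no adaptedness, and measures of $C^1$ maps with positive exponent lift to Hofbauer towers \cite{BT}. These diagrams are combinatorial and come with no modulus of continuity. Induced Markov maps for expanding measures are built in \cite{Pin,Dob,PV}.

\subsection{Method of proof}

We use no charts, no shadowing and no refinement of covers. The steps are:
\begin{enumerate}[(1)]
\item Call a finite window of an itinerary {\em good} if its closed cylinder can be pulled back along the whole past, with contraction stronger than $e^{-\chi n}$ after $n$ steps.
\item Given one good window, the goodness of a later one is decided by the finite word that joins them. Hence the good windows that are {\em minimal under inclusion} follow each other by a Markov rule.
\item Conversely, every path obeying this rule lists precisely the minimal windows of its itinerary. This gives injectivity.
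\item Recode, so that each symbol sees far enough into the future to give the required modulus of continuity.
\item An orbit that follows a typical orbit for long enough acquires the same minimal windows. This gives irreducibility.
\end{enumerate}

Good windows are a version for cylinders of the hyperbolic times of Pliss and Alves \cite{Alv} and of the zooming times of Pinheiro \cite{Pin}. Keeping only the shortest word that carries the relevant information is the idea behind the diagram of \cite{Buz97}. Theorem \ref{T-crit}(a) follows the usual construction of unstable intervals \cite{Led,Dob}, and part (b) rests on Hofbauer's principle that the endpoints of follower sets carry no entropy. Theorem \ref{T-lc}(1) uses the greedy parameters of \cite{Sar}. The same compromise between injectivity and local compactness appears in an appendix of \cite{Buz20}.

\subsection{Preliminaries}

A countable directed graph defines a {\em topological Markov shift} (TMS): the set $\Sigma$ of its bi-infinite paths $\un v=\{v_n\}_{n\in\Z}$, with the left shift $\sigma$ and the metric $\exp(-\min\{|n|:v_n\neq w_n\})$. It is locally compact if all vertices have finite in-degree and out-degree. The {\em recurrent set} $\Sigma^\#$ consists of the paths in which some vertex is repeated infinitely often in the future and some vertex is repeated infinitely often in the past. It carries every measure.

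An {\em irreducible component} is a maximal set of vertices any two of which lie on a common cycle, or the TMS defined by this set. Each ergodic measure is carried by one component. A {\em one-block map} is a map between shifts induced by a map between their alphabets.

We often use a consequence of the Birkhoff theorem: if $T$ is invertible and measure preserving and $\psi$ is integrable, then $\psi\circ T^n=o(|n|)$ almost everywhere.

\subsection{Natural extensions}\label{ss-ext}

Let $\wh M$ be the set of sequences $\wh x=(x_n)_{n\in\Z}$ in $M$ with $f(x_n)=x_{n+1}$ for all $n$. Let $\wh f$ be the left shift, and $\vt(\wh x)=x_0$. As in \cite{Lim}, we use the metric $\sup_{n\leq0}2^n|x_n-y_n|$. Being a Borel subset of $M^\Z$, the space $\wh M$ is standard Borel. Each measure $\mu$ of $f$ is the image under $\vt$ of a unique measure $\wh\mu$ of $\wh f$, and this correspondence preserves ergodicity and entropy \cite{Roh}.

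An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse. We use this without comment to lift measures.

\section{Pesin theory}

In this section we prove Theorem \ref{T-crit} and Corollary \ref{C-crit}. Fix $\chi\geq0$ for the rest of the paper.

\begin{lemma}\label{L-shrink}
If $\mu$ is ergodic and non-exceptional and $\mu(\sS)=0$, then $I(x)=\{x\}$ for $\mu$--a.e. $x$.
\end{lemma}

\begin{proof}
Distinct intervals $I(x)$ are disjoint, so only countably many are nondegenerate. Suppose that one of these, $I$, has positive measure. Some point of $I$ returns to $I$, say after $n$ steps. Then the itinerary of $I$ has period $n$, so $f^n(I)\subset I$ and $f^{2n}$ is increasing on $I$. Every $f^{2n}$--orbit in $I$ is monotone, hence every $f^{2n}$--recurrent point of $I$ is fixed by $f^{2n}$. By Poincar\'e recurrence and ergodicity, $\mu$ is carried by a periodic orbit that meets $I$. Thus $\mu$ is exceptional, a contradiction.
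\end{proof}

\begin{proof}[Proof of Theorem \ref{T-crit}]
The hypotheses of (a) pass to almost every ergodic component, so we assume that $\mu$ is ergodic. Let $r$ be the function given by tameness. In case (a), replace it by $\min\{r(x),\frac12d(x,\sS)\}$. For $0<\delta<1$ let
$$
\psi_\delta(x):=\inf\{\log|df_y|:y\in P(x),\ |y-x|\leq\delta r(x)\}.
$$
We have $\psi_\delta\geq\log r$, and $\psi_\delta$ increases to $\log|df|$ as $\delta\downarrow0$. Also $\int\log|df|\,d\mu>\chi$. By monotone convergence there are $\delta,L$ such that the integrable function $\psi:=\min\{\psi_\delta,L\}$ has $\int\psi\,d\mu>\chi$. Fix $\chi'$ with $\chi<\chi'<\int\psi\,d\mu$.

For $\wh\mu$--a.e. $\wh x$ we have $\frac1n\sum_{k=1}^n\psi(x_{-k})\to\int\psi\,d\mu$ and $\log r(x_{-n})=o(n)$. So there are $\eta,A>0$ such that the numbers $t_n:=\eta\exp(-\sum_{k=1}^n\psi(x_{-k}))$ satisfy
$$
t_n\leq\delta r(x_{-n})\quad\text{and}\quad t_n\leq\eta Ae^{-\chi'n}\quad\text{for all }n\geq0.
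$$
Let $a$ be the itinerary of $\wh x$, and let $B_n:=M\cap[x_{-n}-t_n,x_{-n}+t_n]$. For $n\geq1$ we have $|df|\geq t_{n-1}/t_n$ on $B_n\cap a_{-n}$. Since $f$ is strictly monotone on $a_{-n}$, a point of $a_{-n}$ whose image is in $B_{n-1}$ must lie in $B_n$. By induction,
$$
|dg_{a_{[-n,0)}}|\leq t_n/t_0\leq Ae^{-\chi'n}\quad\text{on }B_0\cap D(a_{[-n,0)}).
$$
It remains to show that the interval $D_\infty:=\bigcap_{n\geq0}D(a_{[-n,0)})$, which contains $x_0$, is almost surely a neighborhood of $x_0$.

\medskip\noindent
(a) Here $t_n<d(x_{-n},\sS)$, so $B_n\subset a_{-n}$. Let $n\geq1$, and let $y$ be an endpoint of $B_n$. If $|y-x_{-n}|=t_n$, then $|f(y)-x_{-n+1}|\geq t_{n-1}$. Otherwise $y$ is an endpoint of $M$. By (H2), either $f(y)$ is an endpoint of $M$, or $f(y)\in\sS$ and again $|f(y)-x_{-n+1}|\geq t_{n-1}$. Therefore $f(B_n)\supset B_{n-1}$ for all $n\geq1$, and $B_0\subset D_\infty$.

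\medskip\noindent
(b) By Lemma \ref{L-shrink}, $\sP$ is a generator. As it has finite entropy, $h_\mu(f,\sP)=h_\mu(f)$. Let $\wh\mu_{\wh x}$ be the conditional measure of $\wh\mu$ given the past itinerary $(a_n)_{n<0}$, and put $\iota(\wh x):=-\log\wh\mu_{\wh x}(\vt^{-1}a_0)$. Then $\int\iota\,d\wh\mu=h_\mu(f,\sP)$. By invariance and the Birkhoff theorem,
$$
-\tfrac1n\log\wh\mu_{\wh x}\big(\vt^{-1}C(a_{[0,n)})\big)=\tfrac1n\sum_{k=0}^{n-1}\iota(\wh f^k\wh x)\longrightarrow h_\mu(f)>0\quad\text{a.e.}
$$
Hence $\wh\mu_{\wh x}(\vt^{-1}\{x_0\})=0$ a.e. In other words, the conditional law of $x_0$ given the past itinerary almost surely has no atoms. The endpoints of $D_\infty$ depend only on the past itinerary, so almost surely $x_0$ is not one of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-crit}]
(1) Replacing the singular set of \cite{Lim} by its closure does not affect adapted measures. Conditions (A1)--(A2) provide $\alpha>1$ with the following property. If $x,f(x)\notin\sS$, then the inverse branch sending $f(x)$ to $x$ is a diffeomorphism on a neighborhood of $f(x)$, and $|df_y|\geq d(x,\sS)^\alpha$ whenever $|y-x|\leq r(x):=\min\{d(x,\sS),d(f(x),\sS)\}^\alpha$. The first fact gives (H2), and the second shows that adapted measures are tame. Apply Theorem \ref{T-crit}(a).

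\medskip\noindent
(2) and (3). Let $m:=\min\{|df|,1\}$. In both cases $\mu(\sS)=0$ and $\log m\in L^1(\mu)$. In case (2) this is because $\log|df|$ is bounded above and its Birkhoff averages have a positive limit. There are $L\geq1$ and $\beta\in(0,1]$ such that $|m(x)-m(y)|\leq L|x-y|^\beta$ on each branch. The function $r=(m/2L)^{1/\beta}$ then shows that $\mu$ is tame. In case (2) we have $m(x)\leq Ld(x,\sS)^\beta$, so $\mu$ is adapted and Theorem \ref{T-crit}(a) applies. In case (3) the partition $\sP$ is finite and Theorem \ref{T-crit}(b) applies.
\end{proof}

\begin{remark}\label{R-sturm}
Some expanding measures cannot be coded at all. Each closed semicircle contains exactly one minimal set of the doubling map, and for some semicircles this set is a Cantor set \cite{BS94}. Let $[t,t+\frac12]\subset(0,1)$ be such a semicircle. Define $f(x)=2x\bmod1$ on it and $f(x)=tx/2$ on the rest of $[0,1]$, with $\sS=\{t,\frac12,t+\frac12,1\}$. The Cantor set carries a tame measure $\mu$ with exponent $\log2$, while $0$ is the only periodic point of $f$. Every measure on a TMS is carried by the closure of the periodic paths. So no continuous equivariant map sends such a measure to $\wh\mu$.
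\end{remark}

\section{Coarse graining}

We now extract a path in a countable graph from each typical itinerary. Let $K(w)$ be the closure of $C(w)$.

\term{The relation $u\lhd w$} For a word $u$ and a nonempty word $w$, write $u\lhd w$ if $\emptyset\neq K(w)\subset D(u)$ and
$$
\max_{K(w)}|dg_{u'}|<e^{-\chi|u'|}\quad\text{for every nonempty suffix }u'\text{ of }u.
$$

\begin{lemma}\label{L-words}
The following holds.
\begin{enumerate}[{\rm(1)}]
\item If $K(w)\subset D(u)$, then $C(uw)=g_u(C(w))$ and $K(uw)=g_u(K(w))\subset C(u)$.
\item If $u\lhd w$, then $u'\lhd w$ for every suffix $u'$ of $u$.
\item If $u\lhd w$ and $C(wz)\neq\emptyset$, then $u\lhd wz$.
\item If $u'\lhd w$ and $u\lhd u'w$, then $uu'\lhd w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C(uw)=g_u(C(w)\cap D(u))$, and $g_u$ is continuous on the compact set $K(w)$. This gives (1). Part (2) follows from $D(u)\subset D(u')$, and part (3) from $K(wz)\subset K(w)$. For (4), part (1) gives $g_{u'}(K(w))=K(u'w)\subset D(u)$. Hence $K(w)\subset D(uu')$, and the bounds on the derivatives multiply.
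\end{proof}

\term{Good and minimal windows} A {\em window} is a set of integers $[m,e)$ with $m<e$. It is {\em good} for $a\in\sP^\Z$ if $a_{[n,m)}\lhd a_{[m,e)}$ for all $n\leq m$. It is {\em minimal} if it is good and contains no other good window.

\medskip
Goodness of $[m,e)$ depends on all the letters before $e$, and on no others. The next lemma, on which the construction rests, replaces this infinite past by a finite word.

\begin{lemma}[Locality]\label{L-local}
Let $[m,e)$ be good for $a$, and let $[m',e')$ be a window with $m'\geq m$ and $e'\geq e$. Then $[m',e')$ is good if and only if $a_{[m,m')}\lhd a_{[m',e')}$.
\end{lemma}

\begin{proof}
Necessity is clear. Assume $a_{[m,m')}\lhd a_{[m',e')}$. By Lemma \ref{L-words}(1), $C(a_{[m,e')})\neq\emptyset$. For $n\leq m$, Lemma \ref{L-words}(3) gives $a_{[n,m)}\lhd a_{[m,e')}$, and then Lemma \ref{L-words}(4) gives $a_{[n,m')}\lhd a_{[m',e')}$. For $m<n\leq m'$ use Lemma \ref{L-words}(2).
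\end{proof}

Every good window contains a minimal one. Distinct minimal windows are not nested, so their left ends and their right ends are ordered in the same way.

\term{The set $X$} It consists of the $a\in\sP^\Z$ whose minimal windows form a bi-infinite sequence $[m_i,e_i)$, $i\in\Z$, with $m_i<m_{i+1}$ and $e_i<e_{i+1}$.

\begin{proposition}[Sufficiency]\label{P-suff}
If $\mu$ is ergodic, $\chi$--regular and non-exceptional, then the itinerary of $\wh\mu$--a.e. point belongs to $X$.
\end{proposition}

\begin{proof}
Almost every $\wh x$ is $\chi$--regular and, by Lemma \ref{L-shrink}, has $I(x_0)=\{x_0\}$. Take such a point, with itinerary $a$ and neighborhood $U$. The continuous functions $s_n:=\log|dg_{a_{[-n,0)}}|+\chi n$, $n\geq0$, tend to $-\infty$ uniformly on $U$. Let $N$ be the last index at which $s_n(x_0)$ is maximal. There is a neighborhood $U'\subset U$ of $x_0$ on which $s_{N+k}<s_N$ for all $k\geq1$: uniform convergence takes care of large $k$, and continuity of the finitely many others.

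Choose $e\geq1$ with $K(a_{[0,e)})\subset U'$. By Lemma \ref{L-words}(1), each point of $K(a_{[-N,e)})$ has the form $g_{a_{[-N,0)}}(y)$ with $y\in U'$. At this point $g_{a_{[-N-k,-N)}}$ is defined, and its derivative has absolute value
$$
\exp(s_{N+k}(y)-s_N(y)-\chi k)<e^{-\chi k}.
$$
So $[-N,e)$ is good. By Poincar\'e recurrence, almost every itinerary has good windows of a fixed length arbitrarily far in both directions. Each of them contains a minimal window.
\end{proof}

\term{Link} A {\em link} is a triple $\ve=(z,k,\tau)$, where $z$ is a word of some length $L$ and $0<k,\tau<L$, such that:
\begin{enumerate}
\item[(L1)] $z_{[0,\tau)}\lhd z_{[\tau,L)}$.
\item[(L2)] If $0<s<t$, $k<t\leq L$ and $z_{[0,s)}\lhd z_{[s,t)}$, then $t=L$ and $s\leq\tau$.
\end{enumerate}
Its {\em source} is $z_{[0,k)}$, its {\em target} is $z_{[\tau,L)}$, and its {\em gain} is
$$
\gamma(\ve):=-\chi\tau-\log\max_{K(z_{[\tau,L)})}|dg_{z_{[0,\tau)}}|>0.
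$$

\begin{lemma}\label{L-link}
If $[m,e)$ and $[m',e')$ are consecutive minimal windows of $a$, then $(a_{[m,e')},e-m,m'-m)$ is a link.
\end{lemma}

\begin{proof}
Condition (L1) holds because $[m',e')$ is good. Let $s,t$ be as in the hypothesis of (L2). By Lemma \ref{L-local} the window $[m+s,m+t)$ is good, so it contains a minimal window. That window starts after $m$ and ends no later than $e'$, hence it is $[m',e')$. Therefore $m+t=e'$ and $m+s\leq m'$.
\end{proof}

\term{The shift $\Sigma_0$} Its vertices are the pairs $(\ve,s)$, where $\ve=(z,k,\tau)$ is a link and $0\leq s<\tau$. Its edges are $(\ve,s)\to(\ve,s+1)$ for $s<\tau-1$, and $(\ve,\tau-1)\to(\ve',0)$ whenever the target of $\ve$ is the source of $\ve'$. The rule $(\ve,s)\mapsto z_s$ defines a one-block map $\Sigma_0\to\sP^\Z$, and we call the image of a path its {\em itinerary}.

\section{The inverse problem}

In \cite{Sar,Lim}, two paths that code the same orbit agree up to bounded error. Here they agree exactly.

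Take $\un v\in\Sigma_0$ with itinerary $a$. Let $(m_i)_{i\in\Z}$ be the increasing sequence of times at which the path begins a link, and write $v_{m_i}=(\ve_i,0)$, $\ve_i=(z^i,k_i,\tau_i)$ and $e_i:=m_i+k_i$. The target of $\ve_i$ is the source of $\ve_{i+1}$, which is a prefix of $z^{i+1}$. It follows that
$$
m_{i+1}=m_i+\tau_i,\qquad e_{i+1}=m_i+|z^i|>e_i,\qquad z^i=a_{[m_i,e_{i+1})}.
$$

\begin{theorem}[Inverse theorem]\label{T-inv}
The minimal windows of $a$ are exactly the windows $[m_i,e_i)$. Consequently, the itinerary map is a bijection from $\Sigma_0$ onto $X$.
\end{theorem}

\begin{proof}
We first show that $[m_i,e_i)$ is good. By Lemma \ref{L-words}(2), it suffices to prove $a_{[m_j,m_i)}\lhd a_{[m_i,e_i)}$ for all $j<i$. For $j=i-1$ this is (L1). Suppose that it holds for $j+1$. Then $C(a_{[m_{j+1},e_i)})\neq\emptyset$ by Lemma \ref{L-words}(1). Condition (L1) for $\ve_j$ and Lemma \ref{L-words}(3) give $a_{[m_j,m_{j+1})}\lhd a_{[m_{j+1},e_i)}$, and Lemma \ref{L-words}(4) gives the claim for $j$.

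Now let $[m,e)$ be any good window, and take $i$ with $e_i\leq e<e_{i+1}$. Suppose that $m>m_i$.
\begin{enumerate}[$\circ$]
\item If $e>e_i$, then $(s,t)=(m-m_i,e-m_i)$ violates (L2) for $\ve_i$.
\item If $e=e_i$, then $(s,t)=(m-m_{i-1},e-m_{i-1})$ violates (L2) for $\ve_{i-1}$.
\end{enumerate}
So $m\leq m_i$, and $[m,e)$ contains $[m_i,e_i)$. Since no two of the windows $[m_i,e_i)$ are nested, they are exactly the minimal ones.

Thus $a\in X$, and $a$ determines $\un v$. By Lemma \ref{L-link}, every element of $X$ is the itinerary of a path.
\end{proof}

Extend the gain to vertices by $\gamma(\ve,0):=\gamma(\ve)$ and $\gamma(\ve,s):=0$ for $s>0$. Along the path $\un v$, write $\Gamma[n,N):=\sum_{t=n}^{N-1}\gamma(v_t)$.

\begin{lemma}\label{L-gain}
The following holds.
\begin{enumerate}[{\rm(1)}]
\item If $n\leq m_i$, then $|dg_{a_{[n,m_i)}}|\leq e^{-\chi(m_i-n)-\Gamma[n,m_i)}$ on $K(a_{[m_i,e_i)})$.
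\item If $n<N$ and $m_{i-1}<N\leq m_i$, then $v_{[n,N)}$ determines $a_{[n,e_i)}$, and the interval $K(a_{[n,e_i)})$ has length at most $e^{-\chi(N-n)-\Gamma[n,N)}$.
\item If $\Gamma[0,N)\to\infty$ as $N\to\infty$, then exactly one $\wh x\in\wh M$ has itinerary $a$, and $I(x_n)=\{x_n\}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j$ be the least index with $m_j\geq n$, and write
$$
g_{a_{[n,m_i)}}=g_{a_{[n,m_j)}}\circ g_{a_{[m_j,m_{j+1})}}\circ\cdots\circ g_{a_{[m_{i-1},m_i)}}.
$$
For $l\leq i$, the map $g_{a_{[m_l,m_i)}}$ sends $K(a_{[m_i,e_i)})$ onto $K(a_{[m_l,e_i)})\subset K(a_{[m_l,e_l)})$. So the factor coming from the link $\ve_l$, $j\leq l<i$, contributes at most $e^{-\chi\tau_l-\gamma(\ve_l)}$. The first factor contributes at most $e^{-\chi(m_j-n)}$, because $[m_j,e_j)$ is good.

(2) The vertices $v_{[n,N)}$ determine $a_{[n,N)}$, and $v_{N-1}$ determines $a_{[m_{i-1},e_i)}$. The bound on the length follows from part (1), Lemma \ref{L-words}(1) and $|M|\leq1$.

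(3) Fix $n$. For large $i$, the nonempty compact intervals $K(a_{[n,e_i)})$ decrease with $i$, and by part (2) they shrink to a point $x_n$. We have $C(a_{[n,e_i)})\subset K(a_{[n,e_i)})\subset C(a_{[n,m_i)})$, so $x_n$ is the unique point with forward itinerary $a_{[n,\infty)}$. Uniqueness gives $f(x_n)=x_{n+1}$.
\end{proof}

\section{Symbolic dynamics}

\subsection{A recoding of $\Sigma_0$}

The gains may be arbitrarily small. We therefore pass to symbols that contain enough of the future to guarantee a definite gain. Put
$$
\Phi(n):=\sqrt n+\max_{k\leq n}\vf(k),\qquad\kappa(n):=\sup_{k\geq n}\frac{\Phi(k)}k\quad(n\geq1).
$$
Then $\Phi$ is increasing, $\kappa$ is nonincreasing and tends to zero, and $n\kappa(n)\geq\Phi(n)$.

\term{Rich paths} A finite path $v_0\cdots v_{\ell-1}$ in the graph of $\Sigma_0$, with $\ell\geq1$, is {\em rich} if $\sum_{t<\ell}\gamma(v_t)\geq\ell\kappa(\ell)$. Let $\sW$ be the set of rich paths that have no rich proper prefix.

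\medskip
For $\un v\in\Sigma_0$, let $E_n\in(n,\infty]$ be the least $E$ such that $v_{[n,E)}$ is rich. Call $n$ a {\em record} if $E_n>E_k$ for all $k<n$. Define
$$
\Sigma_0^*:=\{\un v\in\Sigma_0:E_n<\infty\text{ for all }n,\text{ and }E_n\to-\infty\text{ as }n\to-\infty\}.
$$

\begin{lemma}\label{L-full}
For every ergodic measure on $\Sigma_0$ there is $c>0$ such that, for almost every path and every $n$, we have $\Gamma[n,n+\ell)\geq c\ell$ and $\Gamma[n-\ell,n)\geq c\ell$ for all large $\ell$. In particular, $\Sigma_0^*$ carries every measure on $\Sigma_0$.
\end{lemma}

\begin{proof}
Every path visits vertices of positive gain, so $\min\{\gamma(v_0),1\}$ has positive integral. The first claim follows from the Birkhoff theorem. Since $\kappa\to0$, both $v_{[n,n+\ell)}$ and $v_{[n-\ell,n)}$ are then rich for large $\ell$. So $E_n<\infty$, and $E_{n-\ell}\leq n$ for large $\ell$.
\end{proof}

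\term{The shift $\Sigma_1$} Its vertices are the pairs $(W,s)$, with $W\in\sW$ and $0\leq s<|W|$, such that $W_{[j,|W|)}$ has a rich prefix for every $0\leq j\leq s$. The edges leaving $(W,s)$ are as follows.
\begin{enumerate}[$\circ$]
\item If $(W,s+1)$ is a vertex, the only edge is $(W,s)\to(W,s+1)$.
\item Otherwise, $(W,s)\to(W',0)$ for every $W'\in\sW$ such that $W_s\to W'_0$ and the possibly empty path $W_{[s+1,|W|)}$ is a prefix of $W'$.
\end{enumerate}
Let $p:\Sigma_1\to\Sigma_0$ be the one-block map $(W,s)\mapsto W_s$.

\term{Faithful map} A one-block map $q$ from a TMS $Y'$ to a TMS $Y$ is {\em faithful} if it is injective on $(Y')^\#$ and, for every finite set $F$ of vertices of $Y$, it has a continuous shift-commuting section $s_F:Y\cap F^\Z\to Y'$.

\begin{lemma}\label{L-recode}
The map $p$ is a bijection from $\Sigma_1$ onto $\Sigma_0^*$, and it is faithful.
\end{lemma}

\begin{proof}
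Take a path in $\Sigma_1$ with image $\un v$. Let $(k_i)_{i\in\Z}$ be the successive times at which its vertex has the form $(W^i,0)$. Deleting the first $k_{i+1}-k_i$ letters of $W^i$ leaves a prefix of $W^{i+1}$. This prefix is proper, because it has no rich prefix. Hence $W^i=v_{[k_i,k_i+|W^i|)}$, and $E_{k_i}=k_i+|W^i|$ is strictly increasing in $i$. By the definition of a vertex, $E_n\leq E_{k_i}$ for $k_i\leq n<k_{i+1}$. So $\un v\in\Sigma_0^*$, its records are exactly the $k_i$, and $\un v$ determines the path.

Conversely, let $\un v\in\Sigma_0^*$ and $n\in\Z$. The maximum of $E_j$ over $j\leq n$ is first attained at some $k$, and $k$ is the last record up to time $n$. Then $(v_{[k,E_k)},n-k)$ is a vertex, and we place it at time $n$. The pair $(v_{[k,E_k)},n+1-k)$ is a vertex if and only if $E_{n+1}\leq E_k$, that is, if and only if $n+1$ is not a record. So these vertices form a path, and its image is $\un v$.

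Finally, let $F$ be finite. Along paths in $F^\Z$ the links have bounded length and gain bounded below, so $E_n-n$ is uniformly bounded. These paths therefore lie in $\Sigma_0^*$, and the vertex placed at time $n$ depends only on the coordinates within a bounded distance of $n$.
\end{proof}

\subsection{An injective Markov extension}

Let $\un v\in\Sigma_0^*$ and $n\geq0$. Define $n_0=0$ and $n_{j+1}=E_{n_j}$, and let $N=n_J$ be the first of these numbers that exceeds $n$. Since $\kappa$ is nonincreasing,
\begin{equation}\label{e-gain}
\Gamma[0,N)\geq\sum_{j<J}(n_{j+1}-n_j)\,\kappa(n_{j+1}-n_j)\geq N\kappa(N)\geq\Phi(n).
\end{equation}
In particular, Lemma \ref{L-gain}(3) applies to $\un v$.

\term{The shift $\Sigma$ and the map $\pi$} For $\un w\in\Sigma_1$, let $\pi(\un w)$ be the unique point of $\wh M$ with the same itinerary as $p(\un w)$. The $\chi$--regular exceptional orbits are repelling, so there are at most countably many. For each of them, add to the graph of $\Sigma_1$ a disjoint cycle of the same period, and let $\pi$ send this cycle equivariantly onto the lift of the orbit. The resulting TMS is $\Sigma$.

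\begin{proof}[Proof of Theorem \ref{T-main}, parts {\rm(1)--(4)}]
Part (1) holds by construction.

\medskip\noindent
(2) The point $\pi(\un w)$ determines its itinerary, so $\pi$ is injective on $\Sigma_1$ by Theorem \ref{T-inv} and Lemma \ref{L-recode}. By Lemma \ref{L-gain}(3), the set $\pi[\Sigma_1]$ contains no exceptional orbit. So $\pi$ is injective on $\Sigma$.

\medskip\noindent
(3) By the ergodic decomposition we may assume that $\mu$ is ergodic. For exceptional $\mu$ the claim holds by construction, so let $\mu$ be non-exceptional.

Suppose that $\mu$ is $\chi$--regular. By Proposition \ref{P-suff} and Theorem \ref{T-inv}, the itinerary of $\wh\mu$--a.e. $\wh x$ comes from a unique $\un v\in\Sigma_0$. The distribution of $\un v$ is shift invariant, so $\un v\in\Sigma_0^*$ almost surely by Lemma \ref{L-full}. Then $\wh x=\pi(p^{-1}(\un v))$.

Suppose now that $\wh\mu(\pi[\Sigma])=1$. Then $\wh\mu$ is the image of an ergodic measure on $\Sigma_1$. Take a typical $\wh x=\pi(\un w)$, and use the notation of Lemma \ref{L-gain} for $p(\un w)$. Fix $i$ with $m_i\geq0$, and let $U:=C(a_{[0,e_i)})$, a neighborhood of $x_0$. Each $y\in U$ equals $g_{a_{[0,m_i)}}(y')$ for some $y'\in K(a_{[m_i,e_i)})$. Since $[m_i,e_i)$ is good, $y\in D(a_{[-n,0)})$ for all $n\geq0$. By Lemma \ref{L-gain}(1),
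$$
|dg_{a_{[-n,0)}}(y)|=\frac{|dg_{a_{[-n,m_i)}}(y')|}{|dg_{a_{[0,m_i)}}(y')|}\leq Ae^{-\chi n-\Gamma[-n,0)},
$$
where $1/A$ is the minimum of the denominator on $K(a_{[m_i,e_i)})$. By Lemma \ref{L-full}, $\wh x$ is $\chi$--regular.

\medskip\noindent
(4) There is nothing to prove for the added cycles. Let $\un w\in\Sigma_1$ and $\un v=p(\un w)$. The vertex $w_k$ determines $v_{[k,E_k)}$. Hence $w_0,\ldots,w_n$ determine the number $N>n$ in \eqref{e-gain} and the path $v_{[0,N)}$. By Lemma \ref{L-gain}(2), they confine $\vt\pi(\un w)$ to an interval of length at most $e^{-\chi n-\Phi(n)}\leq e^{-\chi n-\vf(n)}$.

If two paths agree on $[-n,n]$, apply this bound to their shifts by $\sigma^{-k}$, $0\leq k\leq n$. It shows that their images are at distance at most $\max\{e^{-\chi n-\Phi(n)},2^{-n}\}$. So $\pi$ is uniformly continuous, and it is H\"older continuous if $\chi>0$.
\end{proof}

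\subsection{Irreducible components}

\begin{lemma}\label{L-faithful}
Let $q:Y'\to Y$ be faithful. Two ergodic measures on $Y'$ are carried by the same irreducible component if and only if their images are.
\end{lemma}

\begin{proof}
A one-block map sends each component into a component, which gives one implication. For the other, take periodic paths $\un v,\un w$ in the components of the two measures. Then $q(\un v)$ and $q(\un w)$ lie in the same component. So there is $\un z\in Y$ that agrees with $q(\un v)$ near $-\infty$ and with a shift of $q(\un w)$ near $+\infty$. Let $F$ be the finite set of vertices of $\un z$.

Injectivity on $(Y')^\#$ gives $s_F(q(\un v))=\un v$ and $s_F(q(\un w))=\un w$. By compactness, the zeroth coordinate of $s_F$ depends on finitely many coordinates. Hence $s_F(\un z)$ leads from the cycle of $\un v$ to the cycle of $\un w$. By symmetry there is also a path back.
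\end{proof}

By Lemmas \ref{L-recode} and \ref{L-faithful}, the next proposition proves part (5) and so completes the proof of Theorem \ref{T-main}.

\begin{proposition}
Let $\mu,\mu'$ be non-exceptional ergodic $\chi$--regular measures, with lifts $\nu,\nu'$ to $\Sigma_0$. Then $\mu\preceq\mu'$ if and only if some path leads from the component of $\nu$ to the component of $\nu'$.
\end{proposition}

\begin{proof}
Assume $\mu\preceq\mu'$. Take a $\nu$--typical path whose itinerary $a$ has a minimal window of the form $[0,e)$, and put $w:=a_{[0,e)}$. Since the path is typical, $\mu(C(w))>0$. So there are a word $u$, of length $n$ say, and an open set $O\subset f^n(C(w)\cap C(u))$ with $\mu'(O)>0$. Take a $\nu'$--typical path, with itinerary $b$ and orbit $\wh y$, such that $y_n\in O$. Define
$$
c:=a_{(-\infty,0)}\,u\,b_{[n,\infty)}\in\sP^\Z.
$$
The point $g_u(y_n)$ lies in $C(w)$ and has forward itinerary $c_{[0,\infty)}$. Hence $c$ agrees with $a$ on $(-\infty,e)$, and the two sequences have the same good windows there. In particular, $[0,e)$ is good for $c$.

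Let $[m_i,e_i)$ be the minimal windows of $b$. The intervals $K(b_{[n,e_i)})$ shrink to $y_n$. For large $i$ they lie in a fixed compact subset of $O\subset D(u)$, on which $|dg_{u'}|$ is bounded for all suffixes $u'$ of $u$. By Lemmas \ref{L-gain}(1) and \ref{L-full},
$$
e^{\chi(m_i-n)}\max_{K(b_{[m_i,e_i)})}|dg_{b_{[n,m_i)}}|\longrightarrow0\quad\text{as }i\to\infty.
$$
Together with $b_{[n,m_i)}\lhd b_{[m_i,e_i)}$, this gives $c_{[0,m_i)}\lhd c_{[m_i,e_i)}$ for some $i$ with $m_i\geq\max\{n,e\}$. By Lemma \ref{L-local}, the window $[m_i,e_i)$ is good for $c$. By the same lemma, $b$ and $c$ have the same good windows inside $[e_i,\infty)$. Therefore $c\in X$, and its path agrees with that of $a$ near $-\infty$ and with that of $b$ near $+\infty$.

\medskip
Conversely, assume that a connecting path exists, and let $U$ be open with $\mu(U)>0$. Take a $\nu$--typical $\un v$, with itinerary $a$, whose orbit has $x_0\in U$. Choose $N$ with $C(a_{[0,N)})\subset U$. Choose also a vertex $(\ve,0)$ of positive $\nu'$--measure. The source $w'$ of $\ve$ satisfies $\mu'(C(w'))>0$.

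By assumption, some element of $\Sigma_0$ agrees with $\un v$ before time $N$ and visits $(\ve,0)$ at a time $m\geq N$. Let $u$ be the part of its itinerary in $[0,m)$. Then $C(u)\subset U$, and $u\lhd w'$ by Theorem \ref{T-inv}. So $f^m(U\cap C(u))=D(u)$ contains the open set $C(w')$. This proves $\mu\preceq\mu'$.
\end{proof}

\section{Local compactness}

\subsection{A locally compact extension}

\begin{proof}[Proof of Theorem \ref{T-lc}(1)]
We recode $\Sigma_1$ and keep the added cycles as they are. Let $v=(W,s)$ be a vertex of $\Sigma_1$. The path $W$ runs through finitely many consecutive links, whose words fit together into one word $z(v)$ in the alphabet $\sP$. Each word arises from only finitely many vertices. Define
$$
\rho(v):=|z(v)|+\max\{\lceil\log(1/|P|)\rceil:P\text{ is a letter of }z(v)\}.
$$
Only finitely many branches are longer than a given positive number, so every set $\{\rho\leq t\}$ is finite.

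\medskip\noindent
{\sc Claim:} If $\mu$ is ergodic, $\chi$--regular, non-exceptional and satisfies \eqref{e-sum}, then $\rho(v_n)=o(|n|)$ almost surely for its lift to $\Sigma_1$.

\medskip
Along a path with itinerary $a$ we have $z(v_n)=a_{[\alpha_n,\omega_n)}$, where $\alpha_n\leq n<\omega_n$. Both $\alpha_n$ and $\omega_n$ are nondecreasing in $n$, because the records $k$ and the numbers $E_k$ increase together. Choose $L$ such that $\{\omega_0-\alpha_0\leq L\}$ has positive measure. By the Birkhoff theorem, the successive visit times $n_j$ to this set satisfy $n_{j+1}-n_j=o(|n_j|)$ as $j\to\pm\infty$. For $n_j\leq n\leq n_{j+1}$ we have $[\alpha_n,\omega_n)\subset[n_j-L,n_{j+1}+L)$, so $\omega_n-\alpha_n=o(|n|)$. By \eqref{e-sum}, the length of the branch $a_n$ is $e^{-o(|n|)}$. The claim follows.

\medskip
The vertices of $\Sigma'$ are the triples $(v,q^u,q^s)$, where $q^u,q^s\geq\rho(v)$ are integers. There is an edge $(v,q^u,q^s)\to(w,r^u,r^s)$ if $v\to w$ and
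$$
r^u=\max\{q^u-1,\rho(w)\},\qquad q^s=\max\{r^s-1,\rho(v)\}.
$$
Given the first triple, we have $\rho(w)\leq r^s\leq q^s+1$, and $r^u$ is determined by $w$. So out-degrees are finite. By symmetry in-degrees are finite, and $\Sigma'$ is locally compact. Let $p':\Sigma'\to\Sigma_1$ be the projection to the first entry.

Along any path, for all $j\geq1$,
$$
q_n^u=\max\Big\{q^u_{n-j}-j,\ \max_{0\leq i<j}(\rho(v_{n-i})-i)\Big\}.
$$
On $(\Sigma')^\#$ the numbers $q^u_{n-j}$ are constant along some sequence $j\to\infty$. The same argument applies to $q^s$, and we get
\begin{equation}\label{e-greedy}
q_n^u=\sup_{i\geq0}(\rho(v_{n-i})-i),\qquad q_n^s=\sup_{i\geq0}(\rho(v_{n+i})-i).
\end{equation}
So $p'$ is injective on $(\Sigma')^\#$. Conversely, \eqref{e-greedy} defines a shift-commuting Borel section of $p'$ over the paths with $\rho(v_n)=o(|n|)$. By the claim and the ergodic decomposition, the measures in the statement lift to $\Sigma'$. If $\rho$ is bounded along the path, only boundedly many $i$ matter in \eqref{e-greedy}, so $p'$ is faithful. By Theorem \ref{T-main} and Lemma \ref{L-faithful}, the map $\pi':=\pi\circ p'$ has the required properties.
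\end{proof}

\subsection{An obstruction}

Let $\Omega:=\{0,1\}^\Z$.

\begin{proposition}\label{P-obstr}
Let $T$ be a homeomorphism of a compact metric space $Y$, and let $\theta:\Omega\to Y$ be continuous with $\theta\circ\sigma=T\circ\theta$. Assume that, for each $\omega\in\Omega$, the set
$$
\theta[\{\omega':\omega'_n=\omega_n\text{ for all }n<0\}]
$$
is connected and has more than one point. Then there is no locally compact TMS $\Sigma$ with a continuous injection $\pi:\Sigma\to Y$ such that $\pi\circ\sigma=T\circ\pi$ and $\theta_*\nu(\pi[\Sigma])=1$ for every ergodic measure $\nu$ on $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ and $\pi$ exist. Then $\Sigma$ is a countable union of compact open sets $Z$. For each of them, $\Lambda_Z:=\theta^{-1}(\pi[Z])$ is closed. The ergodic measures on $\Omega$ form a $G_\delta$ subset of the compact metrizable space of all measures, hence a Baire space. This space is covered by the countably many closed sets $\{\nu:\nu(\Lambda_Z)\geq1/k\}$. So there are a compact open set $Z$, a number $c>0$ and a nonempty open set $\mathscr U$ of ergodic measures such that $\nu(\Lambda_Z)\geq c$ for all $\nu\in\mathscr U$.

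Periodic measures are dense, so $\mathscr U$ contains the measure on the orbit $\mathscr O$ of a periodic sequence $\cdots uuu\cdots$. This orbit meets $\Lambda_Z$. Replacing $Z$ by $\bigcup_{0\leq j<|u|}\sigma^jZ$, we may assume that $\mathscr O\subset\Lambda:=\Lambda_Z$. By injectivity,
$$
\sigma\Lambda\backslash\Lambda=\theta^{-1}(\pi[\sigma Z\backslash Z]).
$$
This set is closed, since $\sigma Z\backslash Z$ is compact, and it is disjoint from $\mathscr O$. So there is $N$ with the following property:
\begin{enumerate}
\item[$(*)$] If $\omega\in\Lambda$ and $\sigma\omega$ agrees on $[-N,N]$ with a point of $\mathscr O$, then $\sigma\omega\in\Lambda$.
\end{enumerate}

Let $b$ be any finite word. Let $\omega^n$ be the periodic sequence that repeats $bu^n$, with a copy of $b$ starting at position $0$. The measure on its orbit belongs to $\mathscr U$ for large $n$, so a proportion at least $c$ of this orbit lies in $\Lambda$. Among the $|b|+n|u|$ shifts of $\omega^n$ in one period, all but $|b|+2N$ have the form $\sigma^{-j}\omega^n$ with $N<j\leq n|u|-N$. Each of these agrees on $[-N,N]$ with a point of $\mathscr O$. For large $n$ one of them is in $\Lambda$, and repeated use of $(*)$ gives $\sigma^{-N-1}\omega^n\in\Lambda$.

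Since $\Lambda$ is closed and $b$ is arbitrary, $\sigma^{-N-1}\omega\in\Lambda$ for every $\omega$ whose negative coordinates are $\cdots uuu$. Hence $\pi[Z]$ contains a connected set with more than one point. But $\pi[Z]$ is homeomorphic to the compact set $Z$, which is totally disconnected. This is a contradiction.
\end{proof}

For $\omega\in\Omega$ let $t_n(\omega):=\sum_{k\geq0}\omega_{n+k}2^{-k-1}\in[0,1]$. Then $t_{n+1}=2t_n\bmod1$. Once the negative coordinates of $\omega$ are fixed, $t_0$ ranges over $[0,1]$, and each $t_n\bmod1$ is a continuous function of $t_0$.

\begin{proof}[Proof of Theorem \ref{T-lc}(2)]
The map $\theta(\omega):=(\sin^2(\pi t_n(\omega)))_{n\in\Z}$, where $\pi$ denotes the usual constant, sends $\Omega$ to $\wh M$. By the previous paragraph it satisfies the assumptions of Proposition \ref{P-obstr}. So it suffices to show that every ergodic measure $\mu$ of $f$ is adapted and $\chi$--expanding.

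This is clear for the fixed point $0$. Any other ergodic $\mu$ gives no mass to $\{0,\frac12,1\}$. With $\xi(x):=\frac12\log(x(1-x))$ we have
$$
\log|df|=\log2+\xi\circ f-\xi.
$$
The left side is bounded above, so its Birkhoff averages converge a.e. to its integral in $[-\infty,\infty)$. By Poincar\'e recurrence they tend to $\log2$ along a subsequence. Hence $\int\log|df|\,d\mu=\log2>\chi$. Since $|df_x|=8d(x,\sS)$, the measure $\mu$ is also adapted.
\end{proof}

\begin{remark}\label{R-buzzi}
The Main Theorem of \cite{Buz20} starts from a finite-to-one Borel semiconjugacy $\theta$, defined on the recurrent set of a TMS, that has the {\em Bowen property}. This means that two paths have the same image if and only if their symbols are related at all times, for some reflexive, symmetric and locally finite relation. The theorem produces a new TMS and a Lipschitz map $\phi$ from it to the old one, such that $\theta\circ\phi$ is an injective semiconjugacy whose image carries the same measures as the image of $\theta$. Question 4 of that paper asks whether the new TMS can be taken locally compact.

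It cannot, even when the old one is a subshift of finite type. Let $Y$ be the natural extension of the doubling map of $\R/\Z$, and let $\theta(\omega):=(t_n(\omega)\bmod1)_{n\in\Z}$, which is at most two-to-one. Present $\Omega$ by its blocks of length three. These correspond to closed arcs of length $\frac18$, and we relate two blocks when their arcs intersect. Paths with the same image are related at all times. Conversely, paths related at all times give orbits that stay within $\frac14$ of each other. Distances up to $\frac14$ are doubled by the map, so these orbits coincide. Thus $\theta$ has the Bowen property, and Proposition \ref{P-obstr} rules out a locally compact injective coding.
\end{remark}

\end{document}
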